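\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\par\noindent{\it Proof of Claim:}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the rainbow Dirac theorem for loose cycles]{A short proof of the rainbow Dirac theorem for loose Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kathapurkar, Morris and Perarnau proved that an $n$-vertex $k$-uniform hypergraph above the minimum $j$-degree threshold for loose Hamilton cycles has a rainbow such cycle whenever each colour is used $o(n^{k-1})$ times. We give a short proof of their theorem for all $1\le j<k$. The colours are handled by one application of the local lemma to a random ordering of the vertices. We also give a short proof of the uncoloured result on Hamilton paths that the original argument takes as a black box.
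\end{abstract}
\maketitle

\section{Introduction}

By Dirac's theorem \cite{dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. To extend this to a $k$-uniform hypergraph (or \emph{$k$-graph}) $G$, one must choose a notion of degree and a notion of cycle. For $1\le j<k$, let $\delta_j(G)$ be the least number of edges containing a set of $j$ vertices. A \emph{loose cycle} has its edges arranged cyclically so that consecutive edges share exactly one vertex and all other pairs of edges are disjoint. It is \emph{Hamilton} if it covers $V(G)$, which requires $k-1$ to divide $|V(G)|$.

\begin{dfn}[The loose cycle threshold]\label{def:threshold}
Let $\delta_j^k(1)$ be the least $\delta\ge0$ with the following property. For each $\eps>0$ and all large $n\in(k-1)\NN$, every $n$-vertex $k$-graph $G$ with $\delta_j(G)\ge(\delta+\eps)n^{k-j}$ has a loose Hamilton cycle.
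\end{dfn}

This threshold has been determined for $j=k-1$ \cite{ko,kkmo,hs} and for $j=k-2$ \cite{bhs,bmsss}. The theorem we prove holds for every $j$ and does not depend on knowing its value.

\subsection{Rainbow spanning structures}
A subgraph of an edge-coloured hypergraph is \emph{rainbow} if no colour is repeated on it. In a complete host, an upper bound on the size of the colour classes is often enough to give rainbow spanning subgraphs. This was shown for perfect matchings of $K_{n,n}$ by Erd\H{o}s and Spencer \cite{es}, for Hamilton cycles of $K_n$ by Albert, Frieze and Reed \cite{afr}, and for Hamilton cycles of complete hypergraphs by Dudek, Frieze and Ruci\'nski \cite{dfr}. Lu and Sz\'ekely \cite{ls} put the method of Erd\H{o}s and Spencer into a general form for random injections, which has since been used for other rainbow embeddings in complete hosts (see, for example, \cite{bkp}).

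\subsection{Rainbow structures in Dirac hypergraphs}
Coulson, Keevash, Perarnau and Yepremyan \cite{ckpy} suggested that such results should persist for all hosts above the relevant minimum degree threshold, and proved this for factors. Results of the same kind for graphs appear in \cite{cp,gj}. The case of loose Hamilton cycles is the following theorem of Kathapurkar, Morris and Perarnau \cite{kamp}.

\begin{thm}[Main Theorem]\label{thm:main}
For all integers $1\le j<k$ and all $\eps>0$ there is $\mu>0$ such that the following holds for all large $n\in(k-1)\NN$. Let $G$ be an $n$-vertex $k$-graph with $\delta_j(G)\ge(\delta_j^k(1)+\eps)n^{k-j}$, and let $\chi:E(G)\to\NN$ use each colour on at most $\mu n^{k-1}$ edges. Then $G$ has a rainbow loose Hamilton cycle.
\end{thm}

The proof in \cite{kamp} applies the local lemma to a uniformly random Hamilton cycle of $G$. To control this distribution it constructs switchings, using three rounds of random sampling and partitioning and a rerouting argument. It also quotes a theorem of Alvarado, Kohayakawa, Lang, Mota and Stagni \cite{aklms} on Hamilton paths with prescribed ends.

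We apply the local lemma to a uniformly random \emph{ordering of the vertices} instead, and cut this ordering into blocks of constant size. One application makes every block inherit the degree condition and also removes every repeated colour that could matter. After that, \emph{any} choice of Hamilton paths through the blocks gives a rainbow cycle. No switchings are needed. We also prove the required statement about Hamilton paths directly from Definition~\ref{def:threshold}. The only results we quote are the local lemma, McDiarmid's inequality, supersaturation for complete partite hypergraphs and Dirac's theorem.

Several ingredients come from earlier work. Building Hamilton cycles from random blocks of constant size is an idea of Kelly, M\"uyesser and Pokrovskiy \cite{kemp} and of Joos, Lang and Sanhueza-Matamala \cite{jls}, who used it to construct spread measures. Our treatment of the blocks is close to the way Lu and Sz\'ekely \cite{ls} find perfect packings in nearly complete hypergraphs. For Hamilton cycles in sparse pseudorandom graphs, Aigner-Horev, Hefetz and Person \cite{ahp} also use the local lemma to exclude colour conflicts and structural defects together, working with a random set of edges. Our argument for Hamilton paths is a form of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}, and partite subgraphs were used as flexible pieces of loose cycles in \cite{kkmo}.

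\subsection{Organisation}
Section~\ref{sec:prelims} contains notation and probabilistic tools. In Section~\ref{sec:overview} we deduce Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:lll} and~\ref{sec:paths}. A reader willing to quote \cite{aklms}, as is done in \cite{kamp}, can skip Section~\ref{sec:paths}. We end with some remarks in Section~\ref{sec:conclude}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and terminology}
Throughout, $1\le j<k$ are fixed and $\delta:=\delta_j^k(1)$. An $n$-vertex $k$-graph $G$ is \emph{$\eta$-Dirac} if $\delta_j(G)\ge(\delta+\eta)n^{k-j}$. The \emph{link} of a vertex $w$ is the $(k-1)$-graph with edges $e\setminus\{w\}$, where $w\in e\in E(G)$.

All paths and cycles are loose. Thus a \emph{path} with $\ell\ge1$ edges has distinct vertices $v_0,\dots,v_{\ell(k-1)}$ and edges $\{v_{(i-1)(k-1)},\dots,v_{i(k-1)}\}$ for $i\in[\ell]$. Its \emph{ends} are $v_0$ and $v_{\ell(k-1)}$, and it is \emph{Hamilton} if it covers all vertices of the host. The order of a path is $1$ modulo $k-1$. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$.

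\subsection{Probabilistic tools}
Let $X$ and $V$ be sets of size $n$ and let $\pi:X\to V$ be a uniformly random bijection. A \emph{pattern} is an injection $\sigma$ from a non-empty subset of $X$ to $V$. It \emph{occurs} if $\pi$ extends it, and we write $p_\sigma$ for the probability of this event. Two patterns \emph{conflict} if no bijection extends both. In that case their domains or their images intersect.

Lu and Sz\'ekely \cite{ls} showed that conflicts define a negative dependency graph. Combined with the lopsided local lemma \cite{es}, this gives the following statement.

\begin{lem}[The local lemma for random bijections]\label{lem:lll}
Let $\cF$ be a family of patterns. Suppose there are numbers $y_\sigma\in[0,1)$ such that $p_\sigma\le y_\sigma\prod_\tau(1-y_\tau)$ for each $\sigma\in\cF$, where $\tau$ ranges over the members of $\cF$ that conflict with $\sigma$. Then some bijection extends no member of $\cF$.
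\end{lem}

We use it in the following form.

\begin{cor}\label{cor:lll}
Let $\cF$ be a family of patterns whose domains have size at most $r$. For $x\in X$, let $Z_x$ be the number of members of $\cF$ that occur and have $x$ in their domain. If
\[
\bE[Z_x\mid\pi(x)=v]\le\frac1{8r}\qquad\text{for all }x\in X\text{ and }v\in V,
\]
then some bijection extends no member of $\cF$.
\end{cor}

\begin{proof}
The hypothesis says that the sum of $p_\sigma$ over all $\sigma\in\cF$ with $\sigma(x)=v$ is at most $1/(8rn)$. Summing over $v$, the members of $\cF$ with a given point in their domain have total probability at most $1/(8r)$. Summing over $x$ gives the same bound for those with a given point in their image. So the members of $\cF$ that conflict with a given one have total probability at most $2r/(8r)=1/4$. Now Lemma~\ref{lem:lll} applies with $y_\sigma=2p_\sigma\le1/4$, since $\prod_\tau(1-2p_\tau)\ge1-2\sum_\tau p_\tau\ge1/2$.
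\end{proof}

McDiarmid's inequality \cite{mcd} states that if $Z$ is a function of at most $m$ independent random variables, and changing one of them changes $Z$ by at most $c$, then $\bP[Z\le\bE Z-a]\le\exp(-2a^2/(mc^2))$ for all $a>0$. It has the following standard consequence (compare \cite[Lemma 3.4]{fk}).

\begin{lem}[Random subsets are Dirac]\label{lem:inherit}
Let $1/m\ll\eta,1/k$, and let $G$ be an $\eta$-Dirac $k$-graph on $n\ge m^2$ vertices. Let $F$ be a set of at most two vertices and let $B$ be a uniformly random $m$-set of vertices containing $F$. Then $G[B]$ is $(\eta/2)$-Dirac with probability at least $1-m^{-2}$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_m$ list the vertices of $F$ followed by independent uniformly random vertices. They are distinct with probability at least $1/2$, and conditioned on this they form a set distributed as $B$.

Fix a $j$-set $J\subseteq[m]$ and condition on the $v_i$ with $i\in J$, supposing that they form a $j$-set $S$. At least $m-j-2$ indices $i\notin J$ have $v_i$ random. Let $Z$ count the $(k-j)$-sets $A$ of such indices for which $S\cup\{v_i:i\in A\}$ is an edge. Each $A$ is counted with probability at least $(k-j)!\,(\delta+\eta)$, so
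\[
\bE Z\ge(\delta+\eta)(m-k-1)^{k-j}\ge(\delta+3\eta/4)m^{k-j}.
\]
Changing one $v_i$ changes $Z$ by at most $m^{k-j-1}$. Hence $Z<(\delta+\eta/2)m^{k-j}$ has probability at most $e^{-\eta^2m/8}$. When all the $v_i$ are distinct, $Z$ is a lower bound for the degree of $S$ in the subgraph they induce. By a union bound over $J$, the probability that $G[B]$ is not $(\eta/2)$-Dirac is at most $2m^je^{-\eta^2m/8}\le m^{-2}$.
\end{proof}

\section{Proof Overview}\label{sec:overview}

Given $\eps>0$, choose constants
\begin{equation}\label{eq:hierarchy}
1/n\ll\mu\ll1/s\ll\eps,1/k,
\end{equation}
with $s$ and $n$ divisible by $k-1$. Let $G$ and $\chi$ be as in Theorem~\ref{thm:main}.

We call the elements of $\ZZ_n$ \emph{positions}. Let $q=\lfloor n/s\rfloor$, and put $z_i=is$ for $0\le i<q$ and $z_q=n$. The \emph{blocks} are the sets of positions
\[
I_i=\{z_{i-1},z_{i-1}+1,\dots,z_i\}\qquad(i\in[q]).
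\]
Cyclically consecutive blocks share exactly one position, and other pairs of blocks are disjoint. Each block has more than $s$ and at most $2s$ positions, and its size is $1$ modulo $k-1$. A $k$-set of positions is \emph{local} if it lies in a block.

\begin{dfn}[Good orderings]\label{def:good}
A bijection $\pi:\ZZ_n\to V(G)$ is a \emph{good ordering} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $G[\pi(I)]$ is $(\eps/2)$-Dirac for every block $I$; and
\item\label{G2} there are no local sets $A,B$ with $|A\cap B|\le1$ such that $\pi(A)$ and $\pi(B)$ are edges of the same colour.
\end{enumerate}
\end{dfn}

Condition \ref{G2} ignores pairs of edges with two or more common vertices, since these never lie on the same loose cycle. This is why a bound on the size of the colour classes is all that we need.

\begin{lem}[Bounded colourings admit good orderings]\label{lem:good}
There is a good ordering of $G$.
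\end{lem}

The second lemma involves no colours. It is due to Alvarado, Kohayakawa, Lang, Mota and Stagni \cite[Theorem 9.3]{aklms}; see \cite[Section 5.1]{kamp} for this formulation.

\begin{lem}[Dirac hypergraphs are Hamilton connected]\label{lem:paths}
For every $\eta>0$, the following holds in each $\eta$-Dirac $k$-graph whose order is sufficiently large and is $1$ modulo $k-1$. Any two distinct vertices are the ends of a Hamilton path.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a good ordering $\pi$. By \ref{G1} and Lemma~\ref{lem:paths} with $\eta=\eps/2$, each $G[\pi(I_i)]$ has a Hamilton path with ends $\pi(z_{i-1})$ and $\pi(z_i)$. The union of these paths is a loose Hamilton cycle of $G$. Any two of its edges are images of local sets and share at most one vertex. By \ref{G2}, they have different colours.
\end{proof}

\section{Bounded colourings admit good orderings}\label{sec:lll}

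\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $\pi:\ZZ_n\to V(G)$ be a uniformly random bijection. Let $\cF$ consist of the patterns $\sigma$ of the following two kinds.
\begin{enumerate}[label=(\roman*)]
\item\label{bad1} The domain is a block $I$, and $G[\sigma(I)]$ is not $(\eps/2)$-Dirac.
\item\label{bad2} The domain is $A\cup B$ for local sets $A,B$ with $|A\cap B|\le1$, and $\sigma(A)$ and $\sigma(B)$ are edges of the same colour.
\end{enumerate}
A bijection that extends no member of $\cF$ is a good ordering. All domains have size at most $2s$. So by Corollary~\ref{cor:lll} it suffices to fix $x$ and $v$, condition on $\pi(x)=v$, and show that the expectation of $Z_x$ is at most $1/(16s)$.

The position $x$ lies in at most two blocks. For each such block $I$, the set $\pi(I)$ is a uniformly random $|I|$-set containing $v$. By Lemma~\ref{lem:inherit}, patterns of kind \ref{bad1} contribute at most $2s^{-2}$ to the expectation.

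For kind \ref{bad2}, note that each position lies in at most $D:=2(2s)^{k-1}$ local sets. By symmetry we may assume that $x\in A$, which leaves at most $D$ choices for $A$. Fix $A$, reveal $\pi$ on $A$, and suppose that $\pi(A)$ is an edge, of colour $c$ say.
\begin{itemize}
\item There are at most $Dn$ local sets $B$ disjoint from $A$. For each of them, $\pi(B)$ is uniformly distributed over $\binom{n-k}{k}$ sets.
\item There are at most $Dk$ local sets $B$ with $|A\cap B|=1$. For each of them, $\pi(B)$ is uniformly distributed over $\binom{n-k}{k-1}$ sets.
\end{itemize}
In both cases, at most $\mu n^{k-1}$ of the possible values of $\pi(B)$ are edges of colour $c$. So patterns of kind \ref{bad2} contribute at most
\[
D\cdot\mu n^{k-1}\left(\frac{Dn}{\binom{n-k}{k}}+\frac{Dk}{\binom{n-k}{k-1}}\right)\le3\,k!\,D^2\mu\le s^{-2},
\]
by \eqref{eq:hierarchy}. The total is at most $3s^{-2}\le1/(16s)$, as required.
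\end{proof}

\section{Dirac hypergraphs are Hamilton connected}\label{sec:paths}

It remains to prove Lemma~\ref{lem:paths}. We set aside a bounded number of complete $k$-partite subgraphs, take a Hamilton cycle in the rest of the hypergraph, and cut this cycle open. The loose pieces are then taken up by the partite subgraphs, each of which can only gain or lose a multiple of $k-1$ vertices. To meet this constraint, we cut the cycle at $2(k-1)$ edges that all attach to the partite subgraphs in the same way.

The partite subgraphs come from the following theorem of Erd\H{o}s and Simonovits \cite{esim} (see also \cite{erdos}).

\begin{thm}[Supersaturation]\label{thm:supersat}
For all $h\ge2$, $t\ge1$ and $\alpha>0$ there is $\gamma>0$ such that, for large $n$, every $n$-vertex $h$-graph with at least $\alpha n^h$ edges contains at least $\gamma n^{ht}$ copies of the complete $h$-partite $h$-graph with classes of size $t$.
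\end{thm}

Their flexibility comes from the next lemma.

\begin{lem}[Paths in complete partite hypergraphs]\label{lem:partite}
Let $k\ge3$ and $1/t\ll1/k$. Let $L$ be a complete $k$-partite $k$-graph whose order is $1$ modulo $k-1$ and whose class sizes are within $2k^2$ of $t$. Then any two distinct vertices in the same class are the ends of a Hamilton path of $L$.
\end{lem}

\begin{proof}
Identify the two vertices to form a single vertex $w$. It suffices to find a Hamilton cycle in the resulting complete $k$-partite $k$-graph in which $w$ lies in two edges. Let its class sizes be $n_1,\dots,n_k$, write their sum as $\ell(k-1)$, and put $c_i=\ell-n_i$. Then $\sum_ic_i=\ell$. As $t$ is large, $\ell/n_i$ is close to $k/(k-1)\in(1,2)$, and so $1\le c_i\le\ell/2\le n_i$.

Choose $c_i$ vertices from the $i$th class for each $i$, making sure that $w$ is chosen. By Dirac's theorem, these $\ell$ vertices can be ordered cyclically so that consecutive vertices lie in different classes. Exactly $\ell-2c_i=n_i-c_i$ of the $\ell$ consecutive pairs miss the $i$th class, and this is the number of unchosen vertices in that class. Add one of these vertices to each such pair, using each vertex once. Doing so for every $i$ turns the pairs into the edges of the required cycle.
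\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
In this proof, $G$ denotes an $\eta$-Dirac $k$-graph of large order $n\equiv1\pmod{k-1}$, and $u,v$ are the two given vertices. We call a quantity \emph{bounded} if it is at most a function of $\eta$ and $k$. Deleting a bounded number of vertices from $G$ leaves an $(\eta/2)$-Dirac $k$-graph.

If $k=2$, then $\delta=1/2$ and $G-\{u,v\}$ has a Hamilton cycle. Each of $u$ and $v$ is adjacent to more than half of its vertices. So some neighbour $x$ of $u$ is followed on the cycle by a neighbour $y$ of $v$, and replacing $xy$ by $ux$ and $yv$ gives the path. From now on let $k\ge3$, and fix $t\equiv1\pmod{k-1}$ with $1/t\ll1/k$.

\begin{clm}\label{clm:connect}
If $F$ is a vertex set of bounded size, then any two distinct vertices $x,y\notin F$ are the ends of a path in $G-F$ with at most $m$ vertices, where $m$ depends only on $\eta$ and $k$.
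\end{clm}

\begin{claimproof}
Let $m$ be a large multiple of $k-1$. By Lemma~\ref{lem:inherit} applied to $G-F$, some $m$-set containing $x$ and $y$ and avoiding $F$ induces an $(\eta/4)$-Dirac $k$-graph. This has a Hamilton cycle by Definition~\ref{def:threshold}. A shortest run of consecutive edges of the cycle that covers both $x$ and $y$ is a path with ends $x$ and $y$.
\end{claimproof}

A \emph{frame} is a complete $(k-1)$-partite $(k-1)$-graph with classes of size $t$ and vertices in $V(G)\setminus\{u,v\}$. It \emph{serves} a vertex $w$ if it is contained in the link of $w$.

\begin{clm}\label{clm:frames}
For some bounded $r$, there are frames $K_1,\dots,K_r$ and sets $U_1,\dots,U_r$ of size at least $t$ such that
\begin{enumerate}[label=(\alph*)]
\item the sets $V(K_1),\dots,V(K_r),U_1,\dots,U_r$ and $\{u,v\}$ are pairwise disjoint;
\item $K_i$ serves every vertex of $U_i$, for each $i\in[r]$; and
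\item\label{frames:c} at most $n/(4k)$ vertices lie outside $U_1\cup\dots\cup U_r$.
\end{enumerate}
\end{clm}

\begin{claimproof}
By double counting, each vertex has degree at least $\eta n^{k-j}\binom{n-1}{j-1}/\binom{k-1}{j-1}$. So its link has at least $\alpha n^{k-1}$ edges avoiding $u$ and $v$, for some $\alpha=\alpha(\eta,k)>0$. By Theorem~\ref{thm:supersat}, a uniformly random frame serves any given vertex with probability at least some $\gamma=\gamma(\eta,k)>0$.

Choose a bounded $R$ with $(1-\gamma)^R\le1/(10k)$, and take $R$ independent uniformly random frames. They are pairwise vertex-disjoint with probability $1-o(1)$. By Markov's inequality, with probability at least $1/2$ they serve all but at most $n/(5k)$ vertices. Fix an outcome with both properties.

Assign each served vertex, other than $u$, $v$ and the vertices of the frames, to one frame that serves it. Discard the frames that receive fewer than $t$ vertices. Let $K_1,\dots,K_r$ be the remaining frames and let $U_i$ be the set assigned to $K_i$. At most $n/(5k)+Rkt+2\le n/(4k)$ vertices lie in no $U_i$.
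\end{claimproof}

\noindent\emph{Setting aside a path.}
For each $i\in[r]$, add $t$ vertices of $U_i$ to $K_i$ as a $k$th class. This gives a complete $k$-partite subgraph $L_i$ of $G$ of order $kt\equiv1\pmod{k-1}$. Pick distinct vertices $a_i,b_i$ in its $k$th class, and put $b_0=u$ and $a_{r+1}=v$. Using Claim~\ref{clm:connect} repeatedly, choose vertex-disjoint paths $C_0,\dots,C_r$ of bounded order such that $C_i$ has ends $b_i$ and $a_{i+1}$ and has no other vertex in $L_1\cup\dots\cup L_r$.

Let $Q$ be the set of vertices in all the $L_i$ and $C_i$. By Lemma~\ref{lem:partite}, each $L_i$ has a Hamilton path with ends $a_i$ and $b_i$. So $Q$ is the vertex set of a path, and $|Q|\equiv1\pmod{k-1}$. Thus $G-Q$ is $(\eta/2)$-Dirac and has order divisible by $k-1$. By Definition~\ref{def:threshold}, it has a Hamilton cycle $H$.

\medskip
\noindent\emph{Cutting the cycle.}
The cycle $H$ has at least $n/k$ edges, and each vertex lies in at most two of them. By Claim~\ref{clm:frames}\ref{frames:c}, at least $n/(2k)$ of these edges lie inside $U_1\cup\dots\cup U_r$. Orient $H$ and list each such edge as $(w_1,\dots,w_k)$, where $w_1$ is shared with the previous edge and $w_k$ with the next. The \emph{type} of the edge is the sequence $(i_1,\dots,i_k)$ for which $w_1\in U_{i_1},\dots,w_k\in U_{i_k}$.

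The number of types is bounded, so $H$ has $2(k-1)$ pairwise disjoint edges of the same type $(i_1,\dots,i_k)$. Put $p=i_1$ and $p'=i_k$, which may be equal. Deleting these edges splits $H$ into
\begin{itemize}
\item paths $P_1,\dots,P_{2k-2}$, where $P_h$ has ends $x_h\in U_p$ and $y_h\in U_{p'}$; and
\item a set $W\subseteq U_1\cup\dots\cup U_r$ of $2(k-1)(k-2)$ isolated vertices, with $|W\cap U_i|$ divisible by $k-1$ for every $i$.
\end{itemize}

\medskip
\noindent\emph{Joining the pieces.}
Any two vertices of $U_i$ can be joined by a two-edge path through $K_i$: take two edges of $K_i$ with exactly one common vertex, and add one of the given vertices to each. Such a join uses at most two vertices from each class of $K_i$. As $t$ is large, we can make the following joins vertex-disjointly:
\begin{align*}
&a_p\text{ to }x_1,\quad x_2\text{ to }x_3,\quad\dots,\quad x_{2k-4}\text{ to }x_{2k-3}&&\text{through }K_p,\\
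&y_1\text{ to }y_2,\quad y_3\text{ to }y_4,\quad\dots,\quad y_{2k-3}\text{ to }y_{2k-2}&&\text{through }K_{p'}.
\end{align*}
Together with $P_1,\dots,P_{2k-2}$, they form a single path from $a_p$ to $x_{2k-2}$. Append this path to $C_{p-1}$. Replace $a_p$ by $x_{2k-2}\in U_p$ in the $k$th class of $L_p$, and call this new vertex $a_p$ from now on.

Finally, for each $i$, delete from $L_i$ the vertices of $K_i$ used in joins, and add $W\cap U_i$ to its $k$th class. Since $K_i$ serves all of $U_i$, the result is a complete $k$-partite subgraph $L_i'$ of $G$. Each of the two rows above has $k-1$ joins, and each join uses $2k-3$ frame vertices. So $L_i$ has lost a multiple of $k-1$ vertices and gained a multiple of $k-1$ vertices, and the order of $L_i'$ is $1$ modulo $k-1$. No class has changed in size by more than $2k^2$. By Lemma~\ref{lem:partite}, each $L_i'$ has a Hamilton path with ends $a_i$ and $b_i$. These paths, together with $C_0,\dots,C_r$, form a Hamilton path of $G$ with ends $u$ and $v$.
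\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

The colouring enters the proof only through the fact that each edge shares its colour with at most $\mu n^{k-1}$ others. So the same proof gives a loose Hamilton cycle avoiding any prescribed family of pairs of edges, provided that each edge lies in at most $\mu n^{k-1}$ of the pairs.

It is noted in \cite{kamp} that the switching approach appears to fail for Hamilton $\ell$-cycles with $\ell\ge2$, in which consecutive edges share $\ell$ vertices. The argument of Section~\ref{sec:lll} does adapt to such cycles, under two further assumptions. The first is that each $\ell$-set lies in at most $\mu n^{k-\ell}$ edges of any one colour, as Dudek and Ferrara \cite{df} assume for complete hosts. The second is an analogue of Lemma~\ref{lem:paths} for $\ell$-paths between prescribed ordered $\ell$-tuples; see \cite{kemp,jls} for a discussion of when this is available. One takes $s$ divisible by $k-\ell$, lets consecutive blocks overlap in $\ell$ positions, and allows $|A\cap B|\le\ell$ in \ref{G2}. If $|A\cap B|=i\in[\ell]$, then $\pi(B)$ is uniform over $\binom{n-k}{k-i}$ sets, of which at most $\mu n^{k-i}$ are edges of a given colour. So these pairs again contribute $O(\mu)$. An example in \cite[Section 7]{kamp} shows that the first assumption cannot simply be dropped for tight cycles.

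\end{document}
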